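# Linear-time adaptive estimation of sparse conditional densities without conditions on the shape of the bias or the smoothness of the design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate, at a given point, a conditional density $f$ of $d$ variables that locally depends on only $r$ of them. Nguyen, Lacour and Rivoirard obtained the rate $((\log n)^a/n)^{s/(2s+r)}$, for $a>1$ and isotropic smoothness $s>1$, in $O(dn\log n)$ operations. They assume a convexity property of the bias and an almost root-$n$ consistent estimator of the design density. We remove both assumptions and ask only that the design density be bounded above and below, by unknown constants. Our procedure reaches the exact adaptive rate ($a=1$), covers anisotropic and arbitrarily low smoothness, allows $d$ to grow like a power of $n$, and uses $O(dn)$ operations. A slower variant gives the corresponding rate in sup norm, with only a lower bound on the design density. Matching lower bounds are proved.

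**Keywords:** *Conditional density, Sparsity, Anisotropy, Adaptive minimax rates, Rough design, Linear-time algorithm.*

## 1 Introduction

### 1.1 Motivations

Let $W_i=(X_i,Y_i)\in\mathbb R^{d_1}\times\mathbb R^{d_2}$, $1\le i\le n$, be i.i.d., with $d_1\ge 0$, $d_2\geq 1$ and $d=d_1+d_2$. Let $f(x,\cdot)$ be the density of $Y_i$ given $X_i=x$. The target is $f(w)$ at a prescribed point $w$. The design density $\mathrm f_X$ is a nuisance parameter.

For integrated losses, much is known. Hall et al. (2004) and Efromovich (2010) adapt to irrelevant covariates, and Akakpo and Lacour (2011) and Sart (2017) adapt to anisotropy. More recently, Li et al. (2022) and Norets and Stenborg Petterson (2026) obtained minimax rates in weighted $\mathbb L_1$ and Hellinger losses without smoothness of $\mathrm f_X$. Such results do not give optimal pointwise bounds.

For the pointwise loss, Bertin et al. (2016) adapt to anisotropy by the method of Goldenshluger and Lepski (2011). They search a grid whose size is exponential in $d$, and they rely on a preliminary estimator of $\mathrm f_X$. In regression, the recent pointwise rates of Bertin et al. (2026) also depend on the smoothness of the design. Holzmann and Meister (2026) reach the pointwise minimax rate for a Hölder density ratio without smoothness of either density. The additional difficulty in our problem is to choose among bandwidths that are not ordered.

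Fast choices are provided by the Rodeo algorithm of Lafferty and Wasserman (2008), which Nguyen (2018) extended to conditional densities. The closest result to ours, and the strongest we know for this problem, is Theorem 1 of Nguyen, Lacour and Rivoirard (2022), hereafter NLR. We refer to the arXiv version of June 2021. For fixed $d$ and $s>1$, their RevDir CDRodeo has risk $O(((\log n)^a/n)^{s/(2s+r)})$, with $a>1$. Besides a lower bound on $\mathrm f_X$, two conditions are needed.

- Their Assumption $\mathcal C$ asks that the absolute derivatives of the bias be monotone in the bandwidth. This does not follow from Hölder smoothness, so the theorem covers only part of the Hölder ball. Their supplement uses a weaker monotonicity condition and loses further logarithms.
- Their Assumption $\mathcal E\mathrm f_X$ asks for an estimator of $\mathrm f_X$ with uniform error $O((\log n)^{a/2}/\sqrt n)$. For a design of finite smoothness, they construct one from $n^c$ covariates, with $c>1$.

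### 1.2 Objectives, methodology and contributions

We construct a new estimator, the *Slab procedure*, which needs neither condition. Write $\beta=(2+\sum_j1/s_j)^{-1}$, where the sum runs over the relevant components and $s_j$ is the smoothness in direction $j$. In the isotropic case $\beta=s/(2s+r)$.

| | NLR, Theorem 1 | Theorem 1 below |
|---|---|---|
| Shape of the bias | Assumption $\mathcal C$ | no condition |
| Design density | bounded below, estimated at almost root-$n$ rate | bounded below and above |
| Smoothness | isotropic, $1<s\le p$ | anisotropic, $0<s_j\le p$ |
| Rate | $((\log n)^a/n)^\beta$, $a>1$ | $(\log n/n)^\beta$ |
| Dimension | fixed | fixed, or $d\le n^\gamma$ with $r$ bounded |
| Operations | $O(dn\log n)$, plus estimation of $\mathrm f_X$ | $O(dn)$ in total |

Theorem 2 gives the rate $(\log(nd)/n)^\beta$ in sup norm for a slower rule, with no upper bound on the design density.

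Several ingredients are borrowed.

- Testing two estimators on sets where they disagree is the method of Devroye and Lugosi (2001). Our statistic (2.4) is a random-design form of the one in Goldenshluger (2009). Maillard (2025) develops sup-norm model selection for densities, including anisotropic classes, through the volume of the sets where two candidates differ most. See also Lepski (2013) for sup-norm density estimation.
- Comparing two bandwidths through their maximum is due to Kerkyacharian et al. (2001).
- The auxiliary uniform sample is a classical device (Hastie et al., 2009, §14.2.4), as is the median of repeated estimates (Nemirovsky and Yudin, 1983).
- Quadratic statistics detect signals that are too weak to be estimated (Bickel and Ritov, 1988; Ingster and Suslina, 2003).

The main new step is the way these tools are combined to give linear time under a rough design. Two bandwidths that are small in a common direction are compared on a thin slab of the data. All other comparisons are replaced by a quadratic screening on a small subsample. The screening either finds one relevant component or shows that the design cannot distort local averages. No minimal signal strength is required.

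### 1.3 Plan of the paper and notation

Section 2 defines the procedure and Section 3 states the results. Section 4 proves them from four lemmas, which are established in Section 5.

We work on a box containing $w$. After an affine change of each variable, this box is $\mathcal U=[0,1]^d$, and we set $\mathcal U_1=[0,1]^{d_1}$. We use the following conventions.

- Functions on $\mathcal U$ are extended by $0$, and $\|\cdot\|_q$ is the Lebesgue $\mathbb L_q$ norm on $\mathcal U$.
- $|A|$ is the volume or the cardinality of $A$, and $\operatorname{av}_Ag=|A|^{-1}\int_Ag$.
- $h\vee h'$ is the componentwise maximum, and $t_+=\max(t,0)$.
- A ratio with zero denominator and a maximum over the empty set both equal $0$. Ties are broken by a fixed rule.

## 2 Estimation procedure

The inputs are an integer $p\ge1$ bounding the smoothness, an integer $\bar r\ge1$ bounding the number of relevant components, and the order $l\geq1$ of the risk. When $d$ is fixed, one can take $\bar r=d$. Let $m$ be the smallest power of two with $m\ge4\bar rp^2$. For $n\ge3$, put
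$$M=(2md\log_2n)^{\bar r},\qquad \lambda=(2l+1)\log n+2\log M,\tag{2.1}$$
and let $\tau$ be the largest power of two not exceeding $(M\log n)^{-2}$.

### 2.1 Piecewise polynomial rule

Draw $U_1,\dots,U_n$ uniformly on $[0,1]^{d_2}$, independently of each other and of the data. Set $W_i'=(X_i,U_i)$. Let $\nu$ and $\mu$ be the restrictions to $\mathcal U$ of the laws of $W_i$ and $W'_i$. Then $d\nu=f\,d\mu$. We write $\rho(A)=\nu(A)/\mu(A)$.

Let $n_0=\lfloor n/3\rfloor$, and let $Q$ be the smallest odd integer with $Q\ge8\lambda$. From the pairs $(W_i,W_i')$ we form disjoint subsamples. Two of them, $\mathcal D_1$ and $\mathcal D_2$, have size $n_0$. The others, $\mathcal D_0,\mathcal D_3,\dots,\mathcal D_{2Q+2}$, have size
$$k=\Big\lfloor \frac{n_0}{(2Q+1)M\log n}\Big\rfloor .$$
Let $\nu_i,\mu_i$ be the empirical versions of $\nu,\mu$ on $\mathcal D_i$. Put $N_i(A)=|\mathcal D_i|\mu_i(A)$ and $\rho_i(A)=\nu_i(A)/\mu_i(A)$.

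A *bandwidth* is a vector $h\in\{1,\frac12,\frac14,\dots\}^d$. We set
$$S(h)=\{j:h_j<1\},\qquad V_h=\prod_jh_j,\qquad \varepsilon_h=\sqrt{\lambda/(nV_h)},$$
and call $S(h)$ the *support* of $h$. The *cells* of $h$ are the dyadic boxes with sides $h_1,\dots,h_d$ that partition $\mathcal U$. The cell containing $z$ is $B_h(z)$. Cutting a cell into $m$ equal parts along each direction of $S(h)$ gives its *subcells*.

Let $\mathcal P_h$ be the space of functions that, on each cell, are polynomials in $(z_j)_{j\in S(h)}$ of degree less than $p$ in each variable. We use four grids:
$$\begin{aligned}
\mathcal G&=\{h:|S(h)|\le\bar r,\ nV_h\ge1\},&\mathcal G_0&=\{h\in\mathcal G:kV_h\ge\lambda\log n\},\\
\mathcal H_\infty&=\{h\in\mathcal G:nV_h\ge\lambda\log n\},&\mathcal H&=\{h\in\mathcal H_\infty:h_j\le\tau\text{ for all }j\in S(h)\}.
\end{aligned}$$
Note that $|\mathcal G|\le(1+d\log_2n)^{\bar r}\le M/m^{\bar r}$.

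The estimator $\hat g_h\in\mathcal P_h$ is defined cell by cell. On a cell $B$, it is the polynomial $P$ that minimizes
$$\sum_{\Delta\text{ subcell of }B}\Big(\rho_1(\Delta)-\frac{\mu_1(P\mathbf 1_\Delta)}{\mu_1(\Delta)}\Big)^2.\tag{2.2}$$
If $N_1(\Delta)=0$ for some subcell of $B$, we set $\hat g_h=0$ on $B$. For $h=(1,\dots,1)$, the estimator is the constant $\hat c=\rho_1(\mathcal U)$.

Noise levels are estimated by
$$\hat F=1+4\max\{\rho_0(B):B\text{ a cell of some }h\in\mathcal G,\ N_0(B)\ge256\lambda\},\qquad \xi_i(A)=4\hat F\sqrt{\frac{\lambda}{N_i(A)}}.\tag{2.3}$$

### 2.2 Selection of the bandwidth

#### 2.2.1 Heuristic arguments

This paragraph is motivation only. Suppose that $f$ depends on $x_1$ but not on $x_2$, and that these two covariates are dependent. The $\mu$-average of $f$ over a window that is thin in $x_2$ is a weighted mean over all values of $x_1$, with weights set by the design. It may differ from the overall mean, so $x_2$ may look relevant. Dividing by $\mathrm f_X$ would remove this effect, but a rough $\mathrm f_X$ cannot be estimated accurately.

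We therefore check each fit on fresh data, including away from $w$. To compare $\hat g_h(w)$ with $\hat g_{h'}(w)$, it suffices to look inside $B_{h\vee h'}(w)$. This box holds few observations when the two supports meet, but it is all of $\mathcal U$ when they are disjoint.

In the disjoint case we use another fact: the distortion described above is at most a multiple of the standard deviation of $f$. Either this standard deviation is negligible, or it is large enough for a small subsample to reveal a relevant component.

#### 2.2.2 Comparison and screening statistics

**Comparison.** Let $\Omega\subset\mathcal U$ and $D=\hat g_h-\hat g_{h'}$. For $t>0$, put
$$A_t=\{z\in\Omega:|D(z)|\ge t\},\qquad \phi_t=\operatorname{sign}(D)\mathbf 1_{A_t}.$$
With $\mathcal T=\{2^{-i}:0\le i\le\log_2n\}$, define
$$T_\Omega(h,h')=\max_{t\in\mathcal T:\ N_2(A_t)\ge256\lambda}\Big(\frac{|\nu_2(\phi_t)-\mu_2(\phi_t\hat g_h)|}{\mu_2(A_t)}-\xi_2(A_t)\Big)_+.\tag{2.4}$$
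The $j$-th *slab* $\Omega_j$ is the set of $z\in\mathcal U$ such that $z_j$ lies in the dyadic interval of length $\tau$ containing $w_j$.

**Screening.** Let $\theta_i(B)=\nu_i(B)-\hat c\,\mu_i(B)$ and $\zeta_h=\log n/(k\sqrt{V_h})$. For $h\in\mathcal G_0$, the variation of $f$ explained by the cells of $h$ is estimated by
$$\hat E(h)=\Big(\operatorname*{median}_{1\le i\le Q}\ \sum_{B\text{ cell of }h}\frac{\theta_{2i+1}(B)\,\theta_{2i+2}(B)}{\mu_0(B)}-\zeta_h\Big)_+.\tag{2.5}$$
We keep the largest value, and the component whose removal lowers it most:
$$\hat\sigma^2=\max_{h\in\mathcal G_0}\hat E(h),\qquad \hat\jmath=\operatorname*{arg\,min}_{1\le j\le d}\ \max_{h\in\mathcal G_0:\ j\notin S(h)}\hat E(h).$$
Finally, the departure from $\hat c$ near $w$ is measured by
$$Z(h)=\max_{\Delta\text{ subcell of }B_h(w)}\big(|\rho_1(\Delta)-\hat c|-\xi_1(\Delta)\big)_+.$$

#### 2.2.3 Our method: the Slab procedure

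**Algorithm 1.**

1. *Initialization.* Compute $\hat c$. For each $j$, list the indices $i$ such that $W_i$ or $W_i'$ belongs to $\Omega_j$. If $n\tau<1$, or $k=0$, or some list has more than $n\tau\log n$ elements, return $0$.
2. *Screening step.* Compute $\hat F$, $\hat\sigma$ and $\hat\jmath$.
3. *Comparison step.* For $h,h'\in\mathcal H$, compute
$$\Lambda(h,h')=\begin{cases}T_{\Omega_j}(h,h'),\ \ j=\min(S(h)\cap S(h')),&\text{if }S(h)\cap S(h')\ne\emptyset,\\ (Z(h')-\hat\sigma\log n)_+&\text{otherwise.}\end{cases}$$
4. *Selection.* Let $\hat h$ minimize over $\mathcal H$ the criterion
$$\operatorname{crit}(h)=\varepsilon_h+\max_{h'\in\mathcal H}\Lambda(h,h')+(\hat\sigma\log n)\mathbf 1_{\{\hat\jmath\notin S(h)\}}.$$
5. *Output.* Return $\hat f(w)$, the value $\hat g_{\hat h}(w)$ truncated to $[0,n]$.

We also consider an *exhaustive rule*. It uses only $\mathcal D_0,\mathcal D_1,\mathcal D_2$, now all of size $n_0$. It selects $\tilde h\in\mathcal H_\infty$ minimizing
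$$\operatorname{crit}_\infty(h)=\varepsilon_h+\max_{h'\in\mathcal H_\infty}T_{\mathcal U}(h,h'),$$
and returns the function $\tilde f$ obtained by truncating $\hat g_{\tilde h}$ to $[0,n]$.

## 3 Theoretical results

### 3.1 Sparsity and smoothness classes of functions

**Definition 1.** Let $\mathbf s\in(0,\infty)^r$ and $L,F>0$. A conditional density $f$ belongs to $\Sigma_d(\mathbf s,L,F)$ if $\|f\|_\infty\le F$ and if the entries of $\mathbf s$ can be indexed as $(s_j)_{j\in\mathcal R}$, for some $\mathcal R\subset\{1,\dots,d\}$ of size $r$, so that the following hold on $\mathcal U$.

- $f$ depends only on the components in $\mathcal R$, which are called *relevant*.
- For $j\in\mathcal R$ and $q_j=\lceil s_j\rceil-1$, the derivative $\partial_j^{q_j}f$ exists and
$$|\partial_j^{q_j}f(z+te_j)-\partial_j^{q_j}f(z)|\le L|t|^{s_j-q_j},$$
where $e_j$ is the $j$-th basis vector.

To this class we attach the exponents
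$$\beta=\Big(2+\sum_{j\in\mathcal R}\frac1{s_j}\Big)^{-1},\qquad \gamma^*=\frac1{2\bar r}\min\Big\{1,\ 4\beta,\ \min_{j\in\mathcal R}\frac\beta{s_j}\Big\}.$$
For $r=0$, this means $\beta=1/2$ and $\gamma^*=1/(2\bar r)$. If $r\geq1$ and all the $s_j$ equal $s\ge1/4$, then $\gamma^*=1/(2\bar r(2s+r))$.

### 3.2 Assumptions

For $J\subset\{1,\dots,d_1\}$ with $|J|\le2\bar r$, consider the measure $A\mapsto\mathbb P(X\in\mathcal U_1,\ X_J\in A)$ on $[0,1]^J$.

**Assumption $\mathcal L_X$.** Each of these measures has a density bounded below by $\delta>0$.

**Assumption $\mathcal B_X$.** Each of these measures has a density bounded above by $\kappa<\infty$.

Both hold when $\delta\le\mathrm f_X\le\kappa$ on $\mathcal U_1$. In density estimation ($d_1=0$), they hold with $\delta=\kappa=1$. By Fubini's theorem, they give respectively
$$\mu(g)\ge\delta\int_{\mathcal U}g\qquad\text{and}\qquad \mu(g)\le\kappa\int_{\mathcal U}g\tag{3.1}$$
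for every $g\ge0$ depending on at most $2\bar r$ components. The procedures use none of $\mathcal R,\mathbf s,L,F,\delta,\kappa$.

**Remark 1.** NLR do not state an upper bound on $\mathrm f_X$. Their Assumption $\mathcal E\mathrm f_X$ implies that $\mathrm f_X$ is bounded on $\mathcal U_1$ whenever the preliminary estimator is a bounded function. Theorem 2 does not need $\mathcal B_X$.

### 3.3 Main result

**Theorem 1.** *Let $0\le r\le\bar r$, $\mathbf s\in(0,p]^r$, $L,F>0$ and $0<\gamma<\gamma^*$. Suppose that $\mathcal L_X$ and $\mathcal B_X$ hold. There exist $C$ and $n_1$, depending only on $p,\bar r,l,\mathbf s,L,F,\delta,\kappa,\gamma$, such that for all $n\ge n_1$, $d\le n^\gamma$, $w\in\mathcal U$ and $f\in\Sigma_d(\mathbf s,L,F)$,*
$$\mathbb E\big[|\hat f(w)-f(w)|^l\big]^{1/l}\le C\Big(\frac{\log n}n\Big)^\beta .$$

**Theorem 2.** *Let $0\le r\le\bar r$, $\mathbf s\in(0,p]^r$ and $L,F>0$. Suppose only that $\mathcal L_X$ holds. There exist $C$ and $n_1$, depending only on $p,\bar r,l,\mathbf s,L,F,\delta$, such that for all $n\ge n_1$, $d\le e^{\sqrt n}$ and $f\in\Sigma_d(\mathbf s,L,F)$,*
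$$\mathbb E\big[\|\tilde f-f\|_\infty^l\big]^{1/l}\le C\Big(\frac{\log(nd)}n\Big)^\beta .$$

The logarithms cannot be removed, even when the design is known.

**Proposition 1.** *Let $X$ be uniform on $\mathcal U_1$, $w=(\frac12,\dots,\frac12)$ and $1\le r\le d$. For a possibly randomized estimator $\hat T$, put*
$$\mathrm{Risk}(\hat T)=\sup_{f\in\Sigma_d(\mathbf s,L,1)}\mathbb E_f|\hat T-f(w)|.$$

1. *If $2r\le d\le e^n$, then $\mathrm{Risk}(\hat T)\ge c(\log d/n)^\beta$, where $c=c(\mathbf s,L)>0$.*
2. *There is a conditional density $f_0$, constant on $\mathcal U$, with the following property. If $\mathbb E_{f_0}|\hat T-f_0(w)|\le n^{-\beta'}$ for some $\beta'>\beta$, then $\mathrm{Risk}(\hat T)\ge c(\log n/n)^\beta$ for large $n$, where $c=c(\mathbf s,L,\beta')>0$.*

By point 2, the rate of Theorem 1 is the optimal adaptive rate. This is the phenomenon of Lepski (1990) and Brown and Low (1996), whose argument we follow. By point 1, when $d$ is a power of $n$, it is also the minimax rate for known $\mathbf s$.

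Thus $\log d$ enters the pointwise rate as a factor, whereas it contributes an additive term in $\mathbb L_2$ regression (Yang and Tokdar, 2015). Serdyukova (2026) finds a related logarithmic price for an unknown orientation in multi-index models.

**Remark 2.** The proof of Theorem 1 works for any $\lambda$ between the value in (2.1) and a fixed power of $\log n$, and gives the rate $(\lambda/n)^\beta$. With $\lambda=\log n\log\log n$, a single estimator serves all $l$, as in NLR, and its rate is still faster than theirs for every $a>1$.

### 3.4 Algorithm complexity

We count at unit cost arithmetic operations, comparisons, elementary functions, integer parts and uniform draws.

**Proposition 2.** *On every sample, Algorithm 1 uses at most $C_0\,dn$ operations, where $C_0$ is an absolute constant. The exhaustive rule uses $O(M^2n\log n)$ operations.*

The first bound is of the order of the size of the data. The statistical guarantee is asymptotic, however: $C$ and $n_1$ grow quickly with $\bar r$, and we make no numerical comparison with CDRodeo. We also do not claim that $\gamma^*$ is the largest exponent compatible with linear time.

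## 4 Proofs

### 4.1 Notations

In Sections 4.1–4.6, $C$ denotes a constant that may change from line to line and depends only on the parameters listed in the relevant theorem. The sample size exceeds a threshold with the same dependence. Put
$$F_0=\max(1,\|f\|_\infty),\qquad\varepsilon=(\lambda/n)^\beta,\qquad b(h)=\min_{g\in\mathcal P_h}\|f-g\|_\infty .$$

**Reference bandwidths.** We define $h^*,h^\dagger,h^\circ$, all with support $\mathcal R$. For $j\in\mathcal R$:

- $h_j^*$ is the largest power of two not exceeding $\varepsilon^{1/s_j}$;
- $h_j^\dagger$ is the largest power of two not exceeding $(\varepsilon/\log^2n)^{1/s_j}$;
- $h_j^\circ=h_j^\dagger/m'$, where $m'$ is the smallest power of two with $m'\geq\log n$.

Since $\sum_j1/s_j=1/\beta-2$, the volume $V_{h^*}$ is within a factor $2^r$ of $\lambda/(n\varepsilon^2)$. Also $V_{h^*}/\log^Cn\le V_{h^\circ}\le V_{h^*}$. In both theorems, $\varepsilon\le Cn^{-\beta/2}$. Together with Lemma 2, these facts give
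$$h^*,h^\circ\in\mathcal H_\infty,\qquad b(h^*)+\varepsilon_{h^*}\le C\varepsilon,\qquad b(h^\dagger)\le C\varepsilon/\log^2n.\tag{4.1}$$

In the setting of Theorem 1 we have, up to powers of $\log n$,
$$\tau\gtrsim n^{-2\gamma\bar r},\quad k\gtrsim n^{1-\gamma\bar r},\quad h_j^*\lesssim n^{-\beta/s_j},\quad kV_{h^\circ}\gtrsim n^{2\beta-\gamma\bar r},\quad \zeta_{h^\circ}\lesssim\varepsilon^2n^{\gamma\bar r}\sqrt{V_{h^*}}.$$
Since $\gamma<\gamma^*$ and $V_{h^*}\le h_j^*$, it follows that
$$h^*\in\mathcal H,\qquad h^\circ\in\mathcal G_0,\qquad n\tau\ge\lambda,\qquad\text{and}\quad\zeta_{h^\circ}\le\varepsilon^2/\log^3n\ \text{ if }r\ge1.\tag{4.2}$$

**The high probability event.** Let $\mathcal E$ be the event on which the conclusion of Lemma 4 holds in all the following cases.

- (a) On $\mathcal D_0$, with $\phi=\mathbf 1_B$ and $u\equiv\rho(B)$, for every cell $B$ of every $h\in\mathcal G$.
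- (b) On $\mathcal D_1$, with $\phi=\mathbf 1_\Delta$ and both $u=f$ and $u\equiv\rho(\Delta)$, for every subcell $\Delta$ of every $h\in\mathcal G$.
- (c) On $\mathcal D_2$, with $\phi=\phi_t$ and $u=f$, for every $t\in\mathcal T$ and every pair to which the procedure applies (2.4).

In (c), the lemma is applied conditionally on $\mathcal D_1$, which determines $\phi_t$. There are at most $4M^2n$ cases, so
$$\mathbb P(\mathcal E^c)\le16M^2ne^{-\lambda}=16n^{-2l}.$$

### 4.2 Main steps of the proof

The first two propositions hold in the settings of both theorems and use only $\mathcal L_X$. Proposition 3 controls the individual fits.

**Proposition 3.** *On $\mathcal E$, we have $F_0\le\hat F\le6F_0$ and, for all $h\in\mathcal H_\infty$,*
$$\|\hat g_h-f\|_\infty\le C(b(h)+\varepsilon_h),\tag{4.3}$$
$$|\hat g_h(w)-\hat c|\le C(Z(h)+\varepsilon_h).\tag{4.4}$$

Proposition 4 shows that an accurate fit has small comparison statistics, and that two fits with small statistics are close.

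**Proposition 4.** *On $\mathcal E$, for every triple $(h,h',\Omega)$ to which the procedure applies (2.4),*
$$T_\Omega(h,h')\le\|\hat g_h-f\|_\infty.\tag{4.5}$$
*Moreover, whenever $B_{h\vee h'}(z)\subset\Omega$,*
$$|\hat g_h(z)-\hat g_{h'}(z)|\le C\big(T_\Omega(h,h')+T_\Omega(h',h)+\varepsilon_h+\varepsilon_{h'}\big).\tag{4.6}$$

Proposition 5 describes the screening. Let $\sigma^2=\mu((f-\hat c)^2)$.

**Proposition 5.** *In the setting of Theorem 1, there is an event $\mathcal E'\subset\mathcal E$ with $\mathbb P(\mathcal E\setminus\mathcal E')\le n^{-2l}$ on which*
$$Z(h)\le C\sigma\quad\text{for all }h\in\mathcal H\text{ with }S(h)\cap\mathcal R=\emptyset,\tag{4.7}$$
*and on which at least one of the following holds:*

- *(Case A) $\hat\jmath\in\mathcal R$ and $\hat\sigma\ge\sigma/2$;*
- *(Case B) $\sigma+\hat\sigma\log n\le C\varepsilon$.*

### 4.3 Proofs of Theorems 1 and 2

**Proof of Theorem 1.** An index belongs to the $j$-th list with probability at most $(1+F_0)\kappa\tau$. Since $n\tau\ge\lambda$, Bernstein's inequality (5.1) shows that all lists have at most $Cn\tau\le n\tau\log n$ elements, except with probability $2de^{-\lambda}\le n^{-2l}$. By (4.2), Step 1 then does not stop the algorithm. We work on the intersection of this event with $\mathcal E'$.

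*The criterion at $h^*$.* Let $h'\in\mathcal H$. If $S(h')$ meets $\mathcal R$, then $\Lambda(h^*,h')\le C\varepsilon$ by (4.5), (4.3) and (4.1). Otherwise, (4.7) gives
$$\Lambda(h^*,h')\le(C\sigma-\hat\sigma\log n)_+.$$
This vanishes in Case A and is at most $C\varepsilon$ in Case B. The same is true of the term $(\hat\sigma\log n)\mathbf 1_{\{\hat\jmath\notin\mathcal R\}}$. Hence
$$\operatorname{crit}(\hat h)\le\operatorname{crit}(h^*)\le C\varepsilon .\tag{4.8}$$
In particular, $\varepsilon_{\hat h}$, $\Lambda(\hat h,h^*)$ and $\Lambda(h^*,\hat h)$ are all at most $C\varepsilon$.

*If $S(\hat h)$ meets $\mathcal R$.* Let $j=\min(S(\hat h)\cap\mathcal R)$. Both $\hat h_j$ and $h^*_j$ are at most $\tau$, so $B_{\hat h\vee h^*}(w)\subset\Omega_j$. Then (4.6) gives $|\hat g_{\hat h}(w)-\hat g_{h^*}(w)|\le C\varepsilon$.

*If $S(\hat h)$ does not meet $\mathcal R$.* We first check that $\hat\sigma\log n\le C\varepsilon$. In Case B this is given. In Case A we have $\hat\jmath\notin S(\hat h)$, so it follows from (4.8). The definition of $\Lambda$ for disjoint supports now gives
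$$Z(h^*)+Z(\hat h)\le\Lambda(\hat h,h^*)+\Lambda(h^*,\hat h)+2\hat\sigma\log n\le C\varepsilon .$$
By (4.4), both $\hat g_{\hat h}(w)$ and $\hat g_{h^*}(w)$ are within $C\varepsilon$ of $\hat c$. They are therefore within $C\varepsilon$ of each other.

*Conclusion.* In both situations, (4.3) and (4.1) yield $|\hat g_{\hat h}(w)-f(w)|\le C\varepsilon$. For $n\ge F$, truncation does not increase the error, and the error of $\hat f(w)$ never exceeds $n$. The risk is thus at most
$$C\varepsilon+n(18n^{-2l})^{1/l}\le C\varepsilon.$$
Finally, $\lambda\le C\log n$ because $d\le n^\gamma$. ∎

**Proof of Theorem 2.** On $\mathcal E$, inequalities (4.5), (4.3) and (4.1) give $\operatorname{crit}_\infty(\tilde h)\le\operatorname{crit}_\infty(h^*)\le C\varepsilon$. With $\Omega=\mathcal U$, (4.6) holds at every $z$. Therefore $\|\hat g_{\tilde h}-\hat g_{h^*}\|_\infty\le C\varepsilon$. We conclude as above, using $\lambda\le C\log(nd)$. ∎

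### 4.4 Proof of Proposition 3

By (a), every cell entering the definition of $\hat F$ satisfies $|\rho_0(B)-\rho(B)|\le F_0/4$. Hence $\hat F\le1+5F_0\le6F_0$.

The lower bound is trivial if $F_0=1$, so assume $F_0=\|f\|_\infty>1$. Apply point 1 of Lemma 1 to a best approximation of $f$ in $\mathcal P_{h^\dagger}$. It shows that the oscillation of $f$ on each cell of $h^\circ$ is at most $2b(h^\dagger)+C/\log n\le1/2$. Some cell $B$ of $h^\circ$ therefore has $\rho(B)\ge F_0/2$.

By (3.1), together with (4.2) for Algorithm 1 or (4.1) for the exhaustive rule, $|\mathcal D_0|\mu(B)\ge\delta\lambda(\log n)/4$. Then (a) gives $N_0(B)\ge256\lambda$ and $\rho_0(B)\ge F_0/4$. So $\hat F\ge F_0$.

Now let $\Delta$ be a subcell of $h\in\mathcal H_\infty$. We have $n_0\mu(\Delta)\ge n_0\delta m^{-\bar r}V_h\ge256\lambda$. By (b), $N_1(\Delta)\ge nV_h/C$ and
$$\max\Big\{\Big|\rho_1(\Delta)-\frac{\mu_1(f\mathbf 1_\Delta)}{\mu_1(\Delta)}\Big|,\ |\rho_1(\Delta)-\rho(\Delta)|\Big\}\le\xi_1(\Delta)\le C\varepsilon_h.\tag{4.9}$$
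Apply point 2 of Lemma 1 on each cell, taking for $P$ a best approximation of $f$. This gives (4.3). The same point, applied on $B_h(w)$ with $P\equiv\hat c$, gives (4.4). ∎

### 4.5 Proof of Proposition 4

For each level $t$ entering (2.4), case (c) and the bound $\hat F\ge F_0$ give
$$|\nu_2(\phi_t)-\mu_2(\phi_tf)|\le\mu_2(A_t)\xi_2(A_t).$$
We also have $|\mu_2(\phi_t(f-\hat g_h))|\le\mu_2(A_t)\|f-\hat g_h\|_\infty$. This proves (4.5).

For (4.6), put $T=T_\Omega(h,h')+T_\Omega(h',h)$ and $\bar\varepsilon=\max(\varepsilon_h,\varepsilon_{h'})$. Exchanging $h$ and $h'$ leaves $A_t$ unchanged and only reverses the sign of $\phi_t$. We claim that
$$|A_t|\le\frac{C\lambda}{nt^2}\tag{4.10}$$
for all $t\in\mathcal T$ with $t\ge2T$.

If $n_0\delta|A_t|<512\lambda$, the claim holds because $t\le1$. Otherwise, note that $A_t$ depends on at most $2\bar r$ components. By (3.1) and (c), $N_2(A_t)\ge n_0\delta|A_t|/2\ge256\lambda$. The level $t$ thus enters both statistics, and
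$$t\le\frac{\mu_2(\phi_tD)}{\mu_2(A_t)}\le T+2\xi_2(A_t)\le\frac t2+C\sqrt{\frac\lambda{n|A_t|}}.$$
This proves the claim.

Every $h\in\mathcal H_\infty$ has $b(h)\le F$ and $\varepsilon_h\le1$. So (4.3) gives $\|D\|_\infty\le C_1$ for a constant $C_1\ge1$. Put $t_0=4T+2\bar\varepsilon$. If $t_0\ge1$, then (4.6) is immediate.

Suppose that $t_0<1$, and note that $t_0\ge2/n$. For a real $t\in[t_0,C_1]$, let $t'$ be the largest element of $\mathcal T$ not exceeding $t$. Then $t'\ge t/(2C_1)$ and $t'\ge t_0/2\ge2T$. Since $A_t\subset A_{t'}$, and since $A_t$ is empty for $t>C_1$, inequality (4.10) extends to all real $t\ge t_0$.

Let $B$ be one of $B_h(z)$, $B_{h'}(z)$ and $B_{h\vee h'}(z)$. Then $B\subset\Omega$ and $|B|\ge\lambda/(n\bar\varepsilon^2)$. Therefore
$$\operatorname{av}_B|D|\le t_0+\frac1{|B|}\int_{t_0}^\infty|A_t|\,dt\le t_0+\frac{C\bar\varepsilon^2}{t_0}\le Ct_0.$$
Lemma 3 now gives (4.6). ∎

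### 4.6 Proof of Proposition 5

We condition on $\mathcal D_0$ and $\mathcal D_1$, and assume that (a) and (b) hold. These are the only parts of $\mathcal E$ used in Section 4.4. Put $u=f-\hat c$ on $\mathcal U$. By (3.1), and by (4.9) with $\Delta=\mathcal U$,
$$\|u\|_2\le\sigma/\sqrt\delta,\qquad|\hat c-\rho(\mathcal U)|\le C\sqrt{\lambda/n}.\tag{4.11}$$

**Step 1: proof of (4.7).** Let $\Delta$ be a subcell of $h$, where $S(h)\cap\mathcal R=\emptyset$. The functions $\mathbf 1_\Delta$ and $u$ depend on disjoint sets of components, so (3.1) gives
$$|\rho(\Delta)-\hat c|\le\frac{\mu(|u|\mathbf 1_\Delta)}{\mu(\Delta)}\le\frac{\kappa|\Delta|\,\|u\|_1}{\delta|\Delta|}\le C\sigma .$$
Together with (4.9), this proves (4.7).

**Step 2: accuracy of $\hat E$.** For $h\in\mathcal G_0$, define $E(h)=\sum_B\mu(u\mathbf 1_B)^2/\mu(B)$, where $B$ runs over the cells of $h$. By Pythagoras' theorem,
$$\sigma^2-E(h)=\min\{\mu((u-v)^2):v\text{ constant on each cell of }h\}.\tag{4.12}$$
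Let $\eta=(\log n)^{-1/2}$. Each cell has $k\mu(B)\ge\delta\lambda\log n$, so (a) gives $|\mu_0(B)/\mu(B)-1|\le C\eta$.

The vectors $\Theta_i=(\theta_i(B)/\sqrt{\mu_0(B)})_B$, for $i\ge3$, are conditionally i.i.d. and have dimension $1/V_h$. Let $\bar\Theta$ be their mean and $\Gamma$ their covariance matrix. Since $\theta_i(B)$ has mean $\mu(u\mathbf 1_B)$,
$$\big||\bar\Theta|^2-E(h)\big|\le C\eta\sigma^2 .$$

For a unit vector $x$, put $\chi=\sum_Bx_B\mathbf 1_B/\sqrt{\mu_0(B)}$. Then $\langle x,\Theta_i\rangle$ is an average of $k$ independent copies of $\chi(W)-\hat c\chi(W')$. Its variance is at most $2(F_0+\hat c^2)\mu(\chi^2)/k\le C/k$. So $\Gamma$ has operator norm at most $C/k$.

The $i$-th sum in (2.5) equals $\langle\Theta_{2i+1},\Theta_{2i+2}\rangle$. It has mean $|\bar\Theta|^2$ and variance
$$2\bar\Theta^\top\Gamma\bar\Theta+\operatorname{tr}(\Gamma^2)\le\frac{C\sigma^2}k+\frac C{k^2V_h}.$$
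By Chebyshev's inequality, with probability at least $3/4$ its distance to its mean is at most
$$\frac{C\sigma}{\sqrt k}+\frac C{k\sqrt{V_h}}\le\eta\sigma^2+\frac C{\eta k\sqrt{V_h}}\le\eta\sigma^2+\frac{\zeta_h}2 .$$
By Hoeffding's inequality, the median satisfies the same bound except with probability $e^{-Q/8}\le e^{-\lambda}$.

Let $\mathcal E'$ be the part of $\mathcal E$ on which this holds for all $h\in\mathcal G_0$. Then $\mathbb P(\mathcal E\setminus\mathcal E')\le Me^{-\lambda}\le n^{-2l}$. On $\mathcal E'$,
$$E(h)-C\eta\sigma^2-2\zeta_h\le\hat E(h)\le\big(E(h)+C\eta\sigma^2-\zeta_h/2\big)_+.\tag{4.13}$$
In particular, $\hat\sigma\le2\sigma$.

**Step 3: small variation.** If $r=0$, then (4.11) gives $\sigma^2\le C\lambda/n=C\varepsilon^2$. Moreover $\zeta_h\ge\lambda(\log n)/n$, because $k\le n/\lambda$. So $\hat\sigma=0$ by (4.13), and Case B holds.

If $r\ge1$ and $\sigma<\varepsilon/\log n$, Case B follows from $\hat\sigma\le2\sigma$. It remains to prove Case A when $r\ge1$ and $\sigma\ge\varepsilon/\log n$.

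**Step 4: the cells of $h^\circ$ explain almost all the variation.** By (4.1), there is $g\in\mathcal P_{h^\dagger}$ with $\|u-g\|_\infty\le C\sigma/\log n$. By (4.11), $\|g\|_2\le C\sigma$.

Let $v$ equal, on each cell of $h^\circ$, the value of $g$ at the centre of that cell. On a cell $B$ of $h^\dagger$, point 1 of Lemma 1 and Lemma 3 give
$$\sup_B|g-v|\le\frac C{\log n}\sup_B|g|\le\frac C{\log n}(\operatorname{av}_Bg^2)^{1/2}.$$
Summing over these cells gives $\|g-v\|_2\le C\sigma/\log n$. By (4.12) and (3.1),
$$\sigma^2-E(h^\circ)\le\kappa\|u-v\|_2^2\le C\sigma^2/\log^2n.$$
By (4.2), $\zeta_{h^\circ}\le\sigma^2/\log n$. So (4.13) gives
$$\hat E(h^\circ)\ge(1-C\eta)\sigma^2.\tag{4.14}$$
In particular, $\hat\sigma\ge\sigma/2$.

**Step 5: one relevant component cannot be dropped.** Since $r\geq 1$, we have $\beta<1/2$, and hence $\lambda/n=o(\varepsilon^2/\log^2n)$. By (3.1) and (4.11),
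$$\kappa\min_{c\in\mathbb R}\|f-c\|_2^2\ge\min_{c\in\mathbb R}\mu((f-c)^2)=\sigma^2-\mu(\mathcal U)(\hat c-\rho(\mathcal U))^2\ge\sigma^2/2.$$
The Efron–Stein inequality (Boucheron et al., 2013, Theorem 3.1), applied to the uniform law on $\mathcal U$, states that
$$\min_{c\in\mathbb R}\|f-c\|_2^2\le\sum_{j\in\mathcal R}\Big\|f-\int_0^1f\,dz_j\Big\|_2^2 .$$
So there is $j_0\in\mathcal R$ such that $\|f-v\|_2^2\ge\sigma^2/(2\kappa r)$ for every function $v$ that does not depend on $z_{j_0}$. By (4.12), (3.1) and (4.13),
$$\max_{h\in\mathcal G_0:\ j_0\notin S(h)}\hat E(h)\le\Big(1-\frac\delta{2\kappa r}+C\eta\Big)\sigma^2 .$$
For $j\notin\mathcal R$, the corresponding maximum includes $h^\circ$. By (4.14), it is strictly larger when $n$ is large. Therefore $\hat\jmath\in\mathcal R$, and Case A holds. ∎

### 4.7 Proof of Proposition 1

Let $v:\mathcal U\to[-\frac14,\frac14]$. For $(x,y)\in\mathcal U$, define
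$$f_v(x,y)=\tfrac12+v(x,y),\qquad f_v(x,y+(2,\dots,2))=\tfrac12-v(x,y),$$
and let $f_v(x,\cdot)$ vanish elsewhere. This is a conditional density. The density $f_0$ corresponds to $v=0$. The likelihood ratios $\mathsf L_v$ of the sample with respect to $f_0$ satisfy
$$\mathbb E_{f_0}[\mathsf L_v\mathsf L_{v'}]=\Big(1+4\int_{\mathcal U} vv'\Big)^n.$$

Choose a smooth $\psi$ supported in $[-\frac12,\frac12]$, with $\psi(0)=1=\sup|\psi|$ and $\int\psi=0$. Let $N=\lfloor d/r\rfloor$ and $0<\alpha\le1$. For $1\le i\le N$, set
$$v_i(z)=c_1\alpha\prod_{j=1}^r\psi\Big(\frac{z_{(i-1)r+j}-1/2}{\alpha^{1/s_j}}\Big).$$
For $c_1=c_1(\mathbf s,L)\le1/4$ small enough, $f_0$ and all the $f_{v_i}$ belong to $\Sigma_d(\mathbf s,L,1)$. The $v_i$ are orthogonal, and they satisfy $4\|v_i\|_2^2\le\alpha^{1/\beta}$ and $v_i(w)=c_1\alpha$.

Let $\bar{\mathbb P}$ be the uniform mixture of the laws of the sample under the $f_{v_i}$. Let $A=\{\hat T>(1+c_1\alpha)/2\}$. The Cauchy–Schwarz inequality gives
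$$\bar{\mathbb P}(A)^2\le\mathbb P_{f_0}(A)\Big(1+\frac{\exp(n\alpha^{1/\beta})}N\Big).$$
By the definition of $A$,
$$\mathrm{Risk}(\hat T)\ge\frac{c_1\alpha}2\max\{\mathbb P_{f_0}(A),\ \bar{\mathbb P}(A^c)\}.$$

For point 1, take $\alpha=(\log N/n)^\beta$. Then either $\mathbb P_{f_0}(A)\ge1/8$ or $\bar{\mathbb P}(A)\le1/2$. The result follows, since $N\ge\max(2,d/(2r))$ implies $\log N\ge c(r)\log d$.

For point 2, take $\alpha=((\beta'-\beta)\log n/(2n))^\beta$. Markov's inequality gives $\mathbb P_{f_0}(A)\le2n^{-\beta'}/(c_1\alpha)$. Hence $\bar{\mathbb P}(A)^2=O(n^{-(\beta'-\beta)/2})$, which tends to $0$. ∎

### 4.8 Proof of Proposition 2

Drawing the $U_i$, recording which points lie in $\mathcal U$, and performing Step 1 take $O(dn)$ operations. If the algorithm continues, then $M^2\log^2n\le n$.

Fix $h\in\mathcal G$ and a list of observations. Only occupied cells need to be stored. Sorting the observations by cell and subcell, or locating them among stored cells, costs $O(\bar r\log n)$ per observation. Evaluating all monomials costs $O(\bar rp^{\bar r})$ per observation. Problem (2.2) costs $O(m^{|S(h)|}p^{2\bar r})$, and it is solved only in cells holding at least $m^{|S(h)|}$ observations. Altogether, the cost is $O(m^{\bar r}\log n)$ per observation and bandwidth.

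Step 2 involves at most $n/(M\log n)$ observations and $M/m^{\bar r}$ bandwidths. It costs $O(n)$, plus $O(dM)$ to find $\hat\jmath$.

In Step 3, if $j\in S(h)\cap S(h')$, then $\Omega_j$ is a union of cells of $h$, and also of $h'$. Both fits on $\Omega_j$, and the sums in (2.4) at all $O(\log n)$ levels, can thus be computed from the $j$-th list alone. One pair costs $O(m^{\bar r}n\tau\log^2n)$. All pairs together cost $O(M^2n\tau\log^2n)=O(n)$.

For $S(h)\ne\emptyset$, the values $Z(h)$ and $\hat g_h(w)$ are obtained while treating the pair $(h,h)$. For $S(h)=\emptyset$, they equal $0$ and $\hat c$. The remaining work in Steps 3 and 4 is $O(M^2)$.

For the exhaustive rule, the same count applies with lists of length at most $n$. ∎

## 5 Appendix

### 5.1 Lemmas

**Lemma 1 (stability of the fit).** *Let $B$ be a cell of a bandwidth $h$ with $|S(h)|\le\bar r$, and let $P\in\mathcal P_h$.*

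1. *If $B$ is cut into $q$ equal parts along each direction of $S(h)$, the oscillation of $P$ on each piece is at most $(2\bar rp^2/q)\sup_B|P|$.*
2. *If $N_1(\Delta)>0$ for all subcells $\Delta$ of $B$, then (2.2) has a unique minimizer and*
$$\sup_B|\hat g_h-P|\le2m^{\bar r/2}\max_\Delta\Big|\rho_1(\Delta)-\frac{\mu_1(P\mathbf 1_\Delta)}{\mu_1(\Delta)}\Big|.$$

**Lemma 2 (approximation).** *If $f\in\Sigma_d(\mathbf s,L,F)$, $\mathbf s\in(0,p]^r$ and $S(h)=\mathcal R$, then $b(h)\le C(p,r)L\sum_{j\in\mathcal R}h_j^{s_j}$.*

**Lemma 3 (three boxes).** *Let $|S(h)|,|S(h')|\le\bar r$, $g\in\mathcal P_h$, $g'\in\mathcal P_{h'}$ and $D=g-g'$. For all $z\in\mathcal U$,*
$$|D(z)|\le p^{4\bar r}\big(\operatorname{av}_{B_h(z)}|D|+\operatorname{av}_{B_{h'}(z)}|D|+\operatorname{av}_{B_{h\vee h'}(z)}|D|\big).$$
*In particular, $\sup_B|g|\le3p^{4\bar r}\operatorname{av}_B|g|$ for each cell $B$ of $h$.*

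**Lemma 4 (concentration).** *Let $\phi:\mathcal U\to\{-1,0,1\}$ and $u:\mathcal U\to[-F_0,F_0]$ be fixed Borel functions with $\nu(\phi)=\mu(\phi u)$. Put $A=\{\phi\ne0\}$ and $\bar N=|\mathcal D_i|\mu(A)$. With probability at least $1-4e^{-\lambda}$, the following implication holds. If $\max(\bar N,N_i(A))\ge256\lambda$, then*
$$\Big|\frac{N_i(A)}{\bar N}-1\Big|\le\frac32\sqrt{\frac\lambda{\bar N}}\le\frac38,\qquad\frac{|\nu_i(\phi)-\mu_i(\phi u)|}{\mu_i(A)}\le4F_0\sqrt{\frac\lambda{N_i(A)}}.$$

### 5.2 Proof of Lemma 1

Markov's polynomial inequality gives $\sup_B|\partial_jP|\le2p^2h_j^{-1}\sup_B|P|$. Point 1 follows from the mean value theorem.

For point 2, let $\pi(P)$ be the vector $(\mu_1(P\mathbf 1_\Delta)/\mu_1(\Delta))_\Delta$. Since $m\ge4\bar rp^2$, the oscillation of $P$ on a subcell is at most $\frac12\sup_B|P|$. Hence
$$\sup_B|P|\le2\max_\Delta|\pi(P)_\Delta|.$$
In particular, $\pi$ is injective on polynomials over $B$, which gives uniqueness.

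The vector $\pi(\hat g_h-P)$ is the orthogonal projection of $(\rho_1(\Delta))_\Delta-\pi(P)$ onto the range of $\pi$. Projections do not increase the Euclidean norm, and there are at most $m^{\bar r}$ subcells. The bound follows. ∎

### 5.3 Proof of Lemma 2

On a given cell, let $\mathcal I_j$ denote Lagrange interpolation in direction $j$ at $p$ equally spaced nodes. Its operator norm for the sup norm depends only on $p$. It reproduces the Taylor polynomial of degree $q_j\le p-1$ in that direction. Hence $|f-\mathcal I_jf|\le C(p)Lh_j^{s_j}$ on the cell.

Label the relevant components $1,\dots,r$. The function $\mathcal I_1\cdots\mathcal I_rf$ is an admissible polynomial, and
$$f-\mathcal I_1\cdots\mathcal I_rf=\sum_{j=1}^r\mathcal I_1\cdots\mathcal I_{j-1}(f-\mathcal I_jf).$$
The triangle inequality concludes the proof. ∎

### 5.4 Proof of Lemma 3

For a dyadic length $t$, let $I_{j,t}$ be the dyadic interval of length $t$ containing $z_j$. Let $(\ell_i)$ be the orthonormal Legendre polynomials of that interval, and put
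$$K_{j,t}(y)=\mathbf 1_{I_{j,t}}(y)\sum_{i=0}^{p-1}\ell_i(z_j)\ell_i(y).$$
Then $\int K_{j,t}P=P(z_j)$ for every polynomial $P$ of degree less than $p$. Also $|K_{j,t}|\le p^2/t$, because $\ell_i^2\le(2i+1)/t$ on the interval.

For $\bar h\in\{h,h',h\vee h'\}$, define on $\mathcal U$
$$K_{\bar h}(y)=\prod_{j\in S(h)\cup S(h')}K_{j,\bar h_j}(y_j).$$
This kernel is supported by $B_{\bar h}(z)$ and bounded by $p^{4\bar r}/V_{\bar h}$. The reproducing property gives $\int K_hg=g(z)$.

The kernels $K_{h'}$ and $K_{h\vee h'}$ differ only in the directions $J=\{j:h'_j<h_j\}$. In these directions, both are supported by $\prod_{j\in J}I_{j,h_j}$. When the other variables are fixed, $g$ is a polynomial on this product, of degree less than $p$ in each variable. For either kernel, integrating over $y_J$ therefore amounts to setting $y_J=z_J$. Thus $\int K_{h'}g=\int K_{h\vee h'}g$.

The same argument applies to $g'$, with $h$ and $h'$ exchanged. We obtain
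$$D(z)=\int(K_h+K_{h'}-K_{h\vee h'})D,$$
which gives the inequality. For the last statement, take $h'=h$ and $g'=0$. ∎

### 5.5 Proof of Lemma 4

We use Bernstein's inequality in the following form (Boucheron et al., 2013, Theorem 2.10). If $G_1,\dots,G_q$ are i.i.d. with $|G_1|\le b$ and $\mathbb EG_1^2\le v$, then
$$\mathbb P\Big(\Big|\sum_{i=1}^q(G_i-\mathbb EG_i)\Big|>\sqrt{2qv\lambda}+b\lambda/3\Big)\le2e^{-\lambda}.\tag{5.1}$$
Apply it to $\mathbf 1_A(W')$ and to $\phi(W)-(\phi u)(W')$. The second variable is centred and bounded by $2F_0$. Its second moment is at most $2\nu(A)+2F_0^2\mu(A)\le4F_0^2\mu(A)$.

Put $x=\sqrt{2\bar N\lambda}+\lambda/3$. With probability at least $1-4e^{-\lambda}$,
$$|N_i(A)-\bar N|\le x,\qquad|\mathcal D_i|\,|\nu_i(\phi)-\mu_i(\phi u)|\le2F_0x.$$
If $\bar N<16\lambda$, then $N_i(A)<23\lambda$ and the premise of the implication fails.

Otherwise $x\le\frac32\sqrt{\bar N\lambda}\le\frac38\bar N$, which is the first bound. It implies $\bar N\le\frac85N_i(A)$. Hence $2F_0x\le4F_0\sqrt{N_i(A)\lambda}$, which is the second bound. ∎
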